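\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Le}{\mathscr L}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{THE BRIDGE MORSE--SARD THEOREM\\ BELOW THE CONTINUITY THRESHOLD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_{v,m}$ be the set where the differential of $v:\R^n\to\R^d$ exists and has rank at most $m$. The bridge theorem of Haj\l asz, Korobkov, Kristensen, Ferone and Roviello gives $\Hh^\mu(Z_{v,m}\cap v^{-1}(y))=0$ for $\Hh^q$-almost all $y$, with $\mu=n-m-s(q-m)$, when $v$ has $s$ derivatives in $L_p$ and $sp\ge n$. We remove the restriction $sp\ge n$. For all $s>1$ and $1\le p\le\infty$ the sharp exponent is
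$$\mu=n-q-(s-1)\min\{p,\,q-m\}.$$
If $p>q-m$, the conclusion holds on the whole Nikol'ski\u\i{} space $B^s_{p,\infty}$. If $p\le q-m$, it holds for $BV_k$, for the Lorentz potential spaces and for $B^s_{p,1}$, and it fails for $W^k_p$ with $p>1$. This settles the problem for every $W^k_p$, $k\ge2$. In particular, the classical Morse--Sard theorem holds for all mappings of class $W^{n-d+1}_1$, and even $BV_{n-d+1}$.

\medskip\noindent{\bf MSC 2020:} 58C25 (26B35, 46E35, 28A78)

\noindent{\bf Key words:} {\it Morse--Sard theorem, Dubovitski\u\i--Federer theorems, Sobolev and Besov mappings, bounded variation}
\end{abstract}

\section{Introduction}

Let $v:\R^n\to\R^d$ be of class $C^k$, let $0\le m<\min(n,d)$ be an integer, and put $Z_{v,m}=\{x:\rank\nabla v(x)\le m\}$. Morse \cite{Mo} and Sard \cite{Sa} proved that $v(Z_{v,d-1})$ is Lebesgue null if $n\ge d$ and $k\ge n-d+1$. By Whitney's example \cite{Wh}, $k$ cannot be lowered. Two classical results describe what remains true for other $k$. Throughout, $\Hh^\mu$ is the Hausdorff measure, read as the counting measure if $\mu\le0$.

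\medskip\noindent{\bf Theorem A (Dubovitski\u\i{} \cite{Du1}).} {\sl If $n\ge d$, then $\Hh^{n-d-k+1}(Z_{v,d-1}\cap v^{-1}(y))=0$ for almost all $y\in\R^d$.}

\medskip\noindent{\bf Theorem B (Dubovitski\u\i{} \cite{Du2}, Federer \cite[3.4.3]{Fed}).} {\sl $\Hh^q(v(Z_{v,m}))=0$ for $q=m+(n-m)/k$.}

\medskip
With $m$ fixed, we say that $v$ has the {\it $(q,\mu)$-property} if
$$\Hh^\mu\bigl(Z_{v,m}\cap v^{-1}(y)\bigr)=0\qquad\text{for $\Hh^q$-almost all }y\in\R^d .$$
This property persists when $q$ or $\mu$ is increased. Theorems A and B, and the H\"older versions of Bates \cite{Ba} and Moreira \cite{Mor}, are cases of the following {\it bridge theorem}. In it $\Le^s_p$ is the Bessel potential space and $\Le^s_{p,1}$ is its Lorentz refinement.

\medskip\noindent{\bf Theorem C (Haj\l asz--Korobkov--Kristensen \cite{HKK}, Ferone--Korobkov--Roviello \cite{FKR1}).} {\sl Let $s\ge1$, $q>m$ and
$$\mu_q=n-m-s(q-m).$$
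Then $v$ has the $(q,\mu_q)$-property in each of the following cases:
\begin{itemize}
\item[(a)] $v\in C^{k,\alpha}$ and $s=k+\alpha$;
\item[(b)] $sp>n$, and $v\in\Le^s_p$ with $p>1$, or $v\in W^s_p$ with $s$ an integer;
\item[(c)] $sp=n$, and $v\in\Le^s_{p,1}$ with $p>1$, or $v\in W^n_1$.
\end{itemize}
In (b) and (c), $Z_{v,m}$ is taken among the points of differentiability that are Lebesgue points of $\nabla v$.}

\medskip
The Sobolev theory started with the assumption $p>n$ (De Pascale \cite{DeP}; Haj\l asz and Zimmerman \cite{HZ} for Theorem A). Bourgain, Korobkov and Kristensen \cite{BKK1,BKK2} treated scalar functions in $W^n_1$ and $BV_n$, and Korobkov and Kristensen \cite{KK1,KK2} reached $p=n/k$ for mappings; see also the announcement \cite{Al2}. The later paper \cite{FKR3} extends Theorem C to subsets of the critical set of given dimension, again for $sp\ge n$. To our knowledge, the range $sp<n$, where mappings may be discontinuous, has not been treated.

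We show that the threshold $p=n/s$ plays no role for the critical set. The true threshold is $p=q-m$.

\subsection{The bridge theorem for $p>q-m$}

For $v\in W^1_{1,\rm loc}(\R^n,\R^d)$ let $D_v$ be the set of points $x$ for which there is an affine map $L_x$ with
$$\mathop{\rm ap\,lim}_{z\to x}\frac{|v(z)-L_x(z)|}{|z-x|}=0 .$$
On $D_v$ we set $v(x)=L_x(x)$ and $\nabla v(x)=\nabla L_x$. From now on
$$Z_{v,m}=\{x\in D_v:\rank\nabla v(x)\le m\}.$$
This set contains the critical set of Theorem C. We always assume $s>1$, $1\le p\le\infty$ and $q>m$. The results are local, so they also hold for the local spaces on open sets.

\begin{thm}\label{T1}
If $p>q-m$, then every $v\in B^s_{p,\infty}(\R^n,\R^d)$ has the $(q,\mu_q)$-property.
\end{thm}

No relation between $s$, $p$ and $n$ is required. The space $B^s_{p,\infty}$ contains $\Le^s_p$ and all $B^s_{p,\theta}$. For integer $s$ it contains $W^s_p$, and also $BV_s$ if $p=1$. The spaces $B^s_{\infty,\infty}$ are the H\"older--Zygmund classes. For $p=\infty$, $q=d$, $\mu_q=0$ one recovers Norton's theorem \cite{No}.

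\subsection{The bridge theorem for $p\le q-m$}

Put
$$\mu_{q,p}=n-q-(s-1)\min\{p,\,q-m\}.$$
Thus $\mu_{q,p}=\mu_q$ for $p\ge q-m$, and $\mu_{q,p}>\mu_q$ otherwise. By $BV_k$ we denote the space of $v\in W^{k-1}_1$ whose distributional derivative $D^kv$ is a finite measure.

\begin{thm}\label{T2}
Let $p\le q-m$. Then $v:\R^n\to\R^d$ has the $(q,\mu_{q,p})$-property in each of the following cases:
\begin{itemize}
\item[(i)] $p=1$, $s=k\ge2$ is an integer, and $v\in BV_k$ (for instance, $v\in W^k_1$);
\item[(ii)] $p>1$ and $v\in\Le^s_{p,1}$;
\item[(iii)] $v\in B^s_{p,1}$.
\end{itemize}
Every $v\in B^s_{p,\infty}$ has the $(q,\mu)$-property for all $\mu>\mu_{q,p}$.
\end{thm}

Taking $q=d=m+1$ in (i) gives the theorems of Morse--Sard and Dubovitski\u\i.

\begin{cor}\label{C1}
Let $n\ge d$, $k\ge2$ and $v\in BV_k(\R^n,\R^d)$. Then the conclusion of Theorem A holds. In particular, if $k\ge n-d+1$, then $v(Z_{v,d-1})$ is Lebesgue null.
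\end{cor}

For example, the Morse--Sard theorem for maps $\R^n\to\R^{n-1}$ was known when $\nabla^2v$ is integrable to the power $n/2$. Corollary \ref{C1} only asks that $D^2v$ be a measure. For $n\ge3$ this appears to be new even if $v$ is also of class $C^1$.

\begin{rem}
For $s>1$, Theorems \ref{T1} and \ref{T2} contain Theorem C. Indeed, it suffices to consider $\mu_q\ge0$, and then $sp\ge n$ gives $q-m\le(n-m)/s\le p$. The equality $q-m=p$ forces $sp=n$, and case (c) is then covered by Theorem \ref{T2}(i),(ii).
\end{rem}

\begin{rem}
Under the assumptions (b), (c), the points of nondifferentiability are negligible too \cite{FKR2}. For $sp<n$ they have to be left out, even for continuous mappings; see Remark \ref{Rbad}.
\end{rem}

\subsection{Sharpness}

\begin{thm}\label{T3}
Let $m<q\le d$.
\begin{itemize}
\item[(i)] If $0\le\mu<\mu_{q,p}$, then for some $s'>s$ there is a compactly supported $v\in C^1\cap B^{s'}_{p,1}$ without the $(q,\mu)$-property.
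\item[(ii)] If $p\le q-m$, $0\le\mu_{q,p}<n-\lceil q\rceil$ and $\theta>1$, then there is a compactly supported $v\in C^1\cap B^s_{p,\theta}$ without the $(q,\mu_{q,p})$-property.
\end{itemize}
\end{thm}

The condition $\mu_{q,p}<n-\lceil q\rceil$ in (ii) is automatic if $q$ is an integer or $(s-1)p\ge1$. We do not know the optimal Besov index $\theta$ when it fails. Since $B^k_{p,\min(p,2)}\subset W^k_p$ for $p<\infty$, the three theorems give a complete answer for Sobolev spaces.

\begin{cor}\label{C2}
Let $s=k\ge2$ be an integer, $1\le p\le\infty$, $m<q\le d$ and $\mu\ge0$. All mappings in $W^k_p(\R^n,\R^d)$ have the $(q,\mu)$-property if and only if
$$\mu>\mu_{q,p},\qquad\text{or}\qquad \mu=\mu_{q,p}\ \text{ and }\ (p=1\text{ or }p>q-m).$$
\end{cor}

Let us indicate where the ideas come from. The combination of polynomial approximation, Yomdin's entropy bound \cite{Yo} and Choquet integrals is due to \cite{BKK2}. The set functions $\Phi,\Psi$ and their Fubini property come from \cite{HKK,FKR1}, and the thin boxes in Step IV of Subsection \ref{Spos} come from \cite{FKR1}. To our knowledge, the use of the one-directional structure of the singular part of $D^kv$ in this subject goes back to \cite{BKK1,BKK2}. Critical sets defined by approximate differentials, together with their decomposition into Lipschitz pieces, appear in Azagra and Garc\'\i a-Bravo \cite{AG}, under pointwise hypotheses of higher order. The examples are Cantor constructions in the tradition of \cite{Wh} and \cite[3.4.4]{Fed}. A related endpoint counterexample, for the Luzin $N$-property, is in \cite{FKR2}.

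Our starting point is that on Lipschitz pieces the large values of the maximal function of the gradient can be truncated. This removes the only term in the cube estimates that required $sp\ge n$. Three further arguments give the stated generality. A stopping time replaces the trace inequalities in $B^s_{p,\infty}$. A chaining argument along level sets replaces Luzin approximation by $C^{k,\alpha}$ mappings. Finally, the affine covariance of the estimates removes the singular part of $D^kv$.

Section 2 collects the tools, and Section 3 contains the proofs and the examples. The estimates on a single cube are in the Appendix.

\section{Preliminaries}

We write $|F|$ for Lebesgue measure, $\av{f}{Q}$ for the mean of $f$ over $Q$, and $\|\cdot\|$ for the operator norm. The cube with centre $x$ and side $r$ is $Q(x,r)$, and $\ell(Q)$ is the side of $Q$. The family of half-open dyadic cubes of side $2^{-j}$ is $\D_j$. The Hardy--Littlewood maximal function is $Mf$. For a dyadic cube $Q$ and $x\in Q$ put
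$$M_Qf(x)=\sup\{\av{|f|}{R}:\ x\in R\subset Q,\ R\text{ dyadic}\}.$$

\subsection{On polynomials}

We use the Remez inequality. If $P$ is a polynomial, $Q$ is a cube and $F\subset Q$ has measure at least $|Q|/4$, then
\begin{equation}\label{remez}
\sup_Q|P|\le C\av{|P|}{F},
\end{equation}
where $C$ depends only on the dimensions and the degree. Let $\lambda_1\ge\lambda_2\ge\dots$ denote the singular values of a matrix. They satisfy $\lambda_i(A+B)\le\lambda_i(A)+\|B\|$.

\begin{thm}[Yomdin \cite{Yo}; in this form \cite{FKR1}]\label{yom}
Let $P:\R^n\to\R^d$ be a polynomial of degree at most $N$, let $Q$ be a cube, and let $\e>0$. The image under $P$ of
$$\{x\in Q:\ \lambda_1(\nabla P(x))\le1+\e,\ \ \lambda_{m+1}(\nabla P(x))\le\e\}$$
can be covered by $C(n,d,m,N)(1+\e^{-m})$ balls of radius $\e\,\ell(Q)$.
\end{thm}

\subsection{On Besov and potential spaces}

Let $v=\sum_{i\ge0}v_i$, $v_i=\psi_i*v$, be the Littlewood--Paley decomposition. By definition, $v\in B^s_{p,\theta}$ if $(2^{is}\|v_i\|_{L_p})_i\in\ell_\theta$. See \cite{Tr} for the standard embeddings. In particular $B^s_{p,\infty}\subset B^{s'}_{p,1}\subset W^1_p$ for $1<s'<s$, and every space in Theorem \ref{T2} lies in $B^s_{p,\infty}$.

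The space $\Le^s_{p,1}$ consists of the Bessel potentials $G_s*g$ with
$$\|g\|_{L_{p,1}}=\int_0^\infty|\{|g|>\lambda\}|^{1/p}\,d\lambda<\infty .$$
For $1<p<\infty$ the operator $M$ is bounded on $L_{p,1}$. By Minkowski's inequality, $\sum_i\|1_{F_i}g\|^p_{L_{p,1}}\le\|1_{\bigcup F_i}g\|^p_{L_{p,1}}$ for disjoint sets $F_i$.

Fix an integer $N>\max(n,s)$. For $v\in B^s_{p,\infty}$ and $j\ge0$ put $u_j=\sum_{i\le j}v_i$, $w_j=v-u_j$, and
$$H_j=2^{js}|w_j|+2^{j(s-1)}|\nabla w_j|+2^{-j(N+1-s)}|\nabla^{N+1}u_j| .$$

\begin{lem}\label{LH}
\begin{itemize}
\item[(a)] If $v\in B^s_{p,\theta}$, $1\le\theta\le\infty$, then $(\|H_j\|_{L_p})_j\in\ell_\theta$.
\item[(b)] If $v=G_s*g$ with $g\in L_p$, then $H_j\le C\,Mg$ almost everywhere.
\item[(c)] For each cube $Q$ with $2^{-j}\le\ell(Q)\le16\cdot2^{-j}$ there is a polynomial $P_Q$ of degree at most $N$ such that
$$\sup_Q|\nabla u_j-\nabla P_Q|+\av{|\nabla v-\nabla P_Q|}{Q}\le C(n,d,N)\,2^{-j(s-1)}\av{H_j}{Q}.$$
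\end{itemize}
\end{lem}

\begin{proof}
Bernstein's inequality $\|\nabla^lv_i\|_{L_p}\le C2^{il}\|v_i\|_{L_p}$ gives
$$\|H_j\|_{L_p}\le C\sum_i2^{-c|i-j|}\,2^{is}\|v_i\|_{L_p},\qquad c=\min(s-1,N+1-s)>0 .$$
This proves (a). In (b), the kernel $\nabla^l(\psi_i*G_s)$ is bounded by $C2^{i(l-s)}2^{in}(1+2^i|x|)^{-n-1}$. Hence $|\nabla^lv_i|\le C2^{i(l-s)}Mg$, and we sum in the same way. In (c), since $N\ge n$, the Sobolev--Poincar\'e inequality gives $P_Q$ with $\sup_Q|\nabla u_j-\nabla P_Q|\le C\ell(Q)^N\av{|\nabla^{N+1}u_j|}{Q}$. It remains to add $\av{|\nabla w_j|}{Q}$.
\end{proof}

\subsection{On Choquet integrals and $BV$ mappings}

For $f\ge0$ and $\tau>0$ write
$$\int_Qf\,d\Hh^\tau_\infty=\int_0^\infty\Hh^\tau_\infty(\{x\in Q:f(x)>\lambda\})\,d\lambda,$$
where $\Hh^\tau_\infty$ is the Hausdorff content. Let $I_\beta h=|\cdot|^{\beta-n}*h$.

\begin{thm}\label{choq}
\begin{itemize}
\item[(a)] {\rm(Adams \cite{Ad})} If $2\le k\le n$ and $w\in W^k_1(\R^n)$, then
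$$\int M(\nabla w)\,d\Hh^{n-k+1}_\infty\le C\|\nabla^kw\|_{L_1}.$$
\item[(b)] {\rm(Korobkov--Kristensen \cite{KK2})} If $p>1$, $0<\beta p<n$ and $h\ge0$, then
$$\int(I_\beta h)^p\,d\Hh^{n-\beta p}_\infty\le C\|h\|^p_{L_{p,1}}.$$
\end{itemize}
\end{thm}

Part (a) extends to $w\in BV_k$ in the form
\begin{equation}\label{adBV}
\int_QM(\nabla w)\,d\Hh^{n-k+1}_\infty\le C\,|D^kw|(\R^n)\qquad\text{for every cube }Q.
\end{equation}
Indeed, mollifications $w^{(i)}$ satisfy $M(\nabla w)\le\liminf_iM(\nabla w^{(i)})$ everywhere and $\|\nabla^kw^{(i)}\|_{L_1}\le|D^kw|(\R^n)$. The Hausdorff content is continuous along increasing sequences of subsets of $Q$ \cite[2.10.22]{Fed}, so Fatou's lemma applies.

\begin{thm}[Alberti \cite{Al1}]\label{alb}
If $u\in BV(\R^n,\R^l)$, then the matrix $dDu/d|Du|$ has rank one almost everywhere with respect to the singular part of $|Du|$.
\end{thm}

\subsection{On Lipschitz pieces and the measure $\Psi$}

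Let $v\in W^1_{1,\rm loc}$. The set $D_v$ is a Borel set of full measure, $v$ and $\nabla v$ are Borel functions on it, and $\nabla v$ agrees almost everywhere with the weak gradient. We use two classical facts \cite[3.1.8, 3.1.16]{Fed}.
\begin{itemize}
\item[(F1)] $D_v$ is a countable union of sets on each of which $v$ is Lipschitz.
\item[(F2)] Each measurable $F\subset D_v$ with $|F|>0$ contains a compact set of positive measure on which $v=\tilde v$ and $\nabla v=\nabla\tilde v$ for some $\tilde v\in C^1(\R^n,\R^d)$.
\end{itemize}
The sets in (F1) may be taken Borel: enlarge each one to the set of $x\in D_v$ for which $(x,v(x))$ lies in the closure of the graph over it.

Fix $\mu\ge0$ and put
$$\tau=\mu+q,\qquad t=q-m .$$
For $F\subset D_v$ and $\delta>0$ let
$$\Phi_\delta(F)=\inf\sum_ir_i^\mu\rho_i^q,\qquad\Psi(F)=\lim_{\delta\to0}\Phi_\delta(F).$$
The infimum is over countable covers of $F$ by sets $F_i\subset D_v$ and positive numbers $r_i,\rho_i$ with $\diam F_i\le r_i\le\delta$ and $\diam v(F_i)\le\rho_i$. Each $\Phi_\delta$ is countably subadditive. The function $\Psi=\Psi_v$ is a metric outer measure, so it is a measure on Borel sets.

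\begin{thm}[{\cite[Theorem 5.3]{HKK}}]\label{fub}
Let $f:\R^n\to\R^d$ be continuous, $\mu\ge0$ and $q>0$. Suppose that $F$ has countable covers by compact sets $F_i$ with $\sum_i(\diam F_i)^\mu(\diam f(F_i))^q$ arbitrarily small. Then $\Hh^\mu(F\cap f^{-1}(y))=0$ for $\Hh^q$-almost all $y$.
\end{thm}

\begin{lem}\label{LPsi}
Let $F\subset D_v$.
\begin{itemize}
\item[(a)] If $\Psi(F)=0$, then $\Hh^\mu(F\cap v^{-1}(y))=0$ for $\Hh^q$-almost all $y$.
\item[(b)] If $\Hh^\tau(F)=0$, then $\Psi(F)=0$.
\end{itemize}
\end{lem}

\begin{proof}
By (F1) we may assume that $v|_F$ is Lipschitz. Then (b) is immediate. For (a), extend $v|_F$ to a Lipschitz map $f$ on $\R^n$, and apply Theorem \ref{fub} with the sets $\overline{F_i\cap F}$.
\end{proof}

Call a bounded Borel set $E\subset Z_{v,m}$ {\it admissible} for $v$ if $v|_E$ is $1$-Lipschitz and $\|\nabla v\|\le1$ on $E$. By (F1), $Z_{v,m}$ is a countable union of sets each of which is admissible for some $v/i$, $i\in\mathbb N$. So to prove the $(q,\mu)$-property in a linear space of mappings, it suffices to prove that
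\begin{equation}\label{goal}
\Psi(E)=0\qquad\text{for every $v$ in the space and every admissible }E.
\end{equation}

\section{Proofs of the main results}

We start with three reductions in Theorems \ref{T1} and \ref{T2}.

First, we may assume $\mu_{q,p}\ge0$. Otherwise $\mu_{q',p}=0$ for some $q'\in(m,q)$. The pair $(q',0)$ is covered by one of the two theorems, and the $(q',0)$-property implies the assertion.

Second, we may assume $p<\infty$. After multiplication by a cutoff, a mapping in $B^s_{\infty,\infty}$ belongs to every $B^s_{p,\infty}$.

Third, the last assertion of Theorem \ref{T2} follows from (iii), since $B^s_{p,\infty}\subset B^{s'}_{p,1}$ with $s'<s$ arbitrarily close to $s$.

It remains to prove \eqref{goal} with $\mu=\mu_{q,p}\ge\max(0,\mu_q)$.

\subsection{Critical sets of positive Lebesgue measure}\label{Spos}

\begin{lem}\label{Lpos}
Let $v\in B^s_{p,\infty}$ and $\mu\ge\max(0,\mu_q)$. Every Borel set $F\subset Z_{v,m}$ with $|F|>0$ contains a Borel set $F'$ with $|F'|>0$ and $\Psi(F')=0$.
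\end{lem}

\begin{proof}
{\sc Step I: normalization.} Passing to a subset, assume that $\nabla v$ has constant rank $m'\le m$ on $F$. Since $n-m'-s(q-m')\le\mu_q$, we may assume $m'=m$. By (F2), assume that $F$ is compact and that $v=\tilde v$, $\nabla v=\nabla\tilde v$ on $F$, with $\tilde v\in C^1$.

Write $x=(y,z)\in\R^m\times\R^{n-m}$ and $v=(v',v'')\in\R^m\times\R^{d-m}$. If $m=0$, then $y$ and $v'$ are absent. Let $x_0\in F$ be a density point. Invertible linear changes of variables in $\R^n$ and $\R^d$ preserve the class $B^s_{p,\infty}$ and the null sets of $\Psi$. So we may assume that $\nabla v(x_0)=\pi$, where $\pi(y,z)=(y,0)$.

Let $\eta=\eta(n,d,N)\in(0,1/2)$ be a small number, fixed in Step II. Intersect $F$ with a closed ball about $x_0$ on which $\|\nabla\tilde v-\pi\|\le\eta$. The map $G(y,z)=(\tilde v'(y,z),z)$ is bi-Lipschitz on this ball, and $G^{-1}$ is $2$-Lipschitz. By the density theorem and Egorov's theorem, there are a compact set $F_1\subset F$ with $|F_1|>0$ and an index $j_0$ such that
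$$|F\cap Q(x,r)|\ge r^n/2\qquad\text{for }x\in F_1,\ r\le16\cdot2^{-j_0}.$$

\medskip
{\sc Step II: two points on one level set of $v'$.} Put $h_j(x)=H_j(x)+\av{H_j}{Q(x,16\cdot2^{-j})}$. By Lemma \ref{LH}(a), the norms $\|h_j\|_{L_1(F)}$ are bounded. We claim that if $x,\bar x\in F_1$, $v'(x)=v'(\bar x)$, $|x-\bar x|\le2^{-j}$ and $j\ge j_0$, then
\begin{equation}\label{two}
|v''(x)-v''(\bar x)|\le C2^{-js}\bigl(h_j(x)+h_j(\bar x)\bigr).
\end{equation}

Let $Q=Q(x,16\cdot2^{-j})$ and $\e=2^{-j(s-1)}\av{H_j}{Q}$. If $\e>\eta$, then \eqref{two} follows from the Lipschitz property of $v|_F$.

Let $\e\le\eta$. By Lemma \ref{LH}(c) and Chebyshev's inequality, $|\nabla v-\nabla P_Q|\le C\e$ on a subset of $F\cap Q$ of measure at least $|Q|/4$. On that subset $\|\nabla P_Q-\pi\|\le C\eta$, and the minors of $\nabla P_Q$ of order $m+1$ are at most $C\e$ in absolute value. Entries and minors of $\nabla P_Q$ are polynomials of bounded degree. By \eqref{remez}, both bounds therefore hold on all of $Q$. By Lemma \ref{LH}(c), they also hold on $Q$ for $\nabla u_j$. The constants here depend only on $n,d,N$, and we fix $\eta$ so that $C\eta\le1/2$.

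The map $\Gamma(y,z)=(u_j'(y,z),z)$ then satisfies $\|\nabla\Gamma-I\|\le1/2$ on $Q$. It is a diffeomorphism on the interior of $Q$, and its image contains the open ball of radius $4\cdot2^{-j}$ about $\Gamma(x)$. This ball contains $\Gamma(\bar x)$. The map $U=u_j''\circ\Gamma^{-1}$ has bounded gradient, and each of its components satisfies
$$\frac{\partial U_a}{\partial z_i}\circ\Gamma=\det\frac{\partial(u_j',u''_{j,a})}{\partial(y,z_i)}\Big/\det\frac{\partial u_j'}{\partial y}=O(\e).$$
Integrating along the segment from $\Gamma(x)$ to $\Gamma(\bar x)$ gives
$$|u_j''(x)-u_j''(\bar x)|\le C|u_j'(x)-u_j'(\bar x)|+C\e2^{-j}.$$
Since $v=u_j+w_j$, $v'(x)=v'(\bar x)$ and $|w_j|\le2^{-js}H_j$, we obtain \eqref{two}.

\medskip
{\sc Step III: chaining.} Put $K=G(F_1)$ and $f=v''\circ G^{-1}$. Then $f$ is Lipschitz on $K$, and $v(G^{-1}(y,z))=(y,f(y,z))$ there. Below, $h$ ranges over small vectors in $\{0\}\times\R^{n-m}$. Apply \eqref{two} with $2^{-j-1}<2|h|\le2^{-j}$ and integrate:
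$$\int_{K\cap(K-h)}|f(\xi+h)-f(\xi)|\,d\xi\le C|h|^s .$$
For $L\in\mathbb N$ let $K_{h,L}=\bigcap_{i=0}^L(K-ih/L)$. Splitting $h$ into $L$ equal steps, we get
\begin{equation}\label{chain}
\int_{K_{h,L}}|f(\xi+h)-f(\xi)|\,d\xi\le CL^{1-s}|h|^s .
\end{equation}
Fix $\kappa\in(0,1)$ and put
$$X(h,r)=\{\xi\in K:\ \xi+h\notin K\ \text{ or }\ |f(\xi+h)-f(\xi)|>\kappa r^s\}.$$
By \eqref{chain}, $|X(h,r)|\le|K\setminus K_{h,L}|+C\kappa^{-1}L^{1-s}$ whenever $|h|\le\sqrt n\,r$. For fixed $L$, the first term tends to zero with $h$, by continuity of translations in $L_1$. Since $s>1$ and $L$ is arbitrary,
$$\omega(r):=\sup_{|h|\le\sqrt n\,r}|X(h,r)|\to0\qquad\text{as }r\to0 .$$

\medskip
{\sc Step IV: covering.} Partition $\R^{n-m}$ into cubes $I$ of side $r<1$. For $\zeta\in I$ let $X_I(\zeta)$ be the set of $(y,z)\in K$ such that $z\in I$ and $(y,z)\in X((0,\zeta-z),r)$. By Fubini's theorem,
$$\sum_I\frac1{|I|}\int_I|X_I(\zeta)|\,d\zeta\le r^{m-n}\int_{|h|\le\sqrt n\,r}|X(h,r)|\,dh\le C\omega(r).$$
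So for small $r$ we can choose $\zeta_I\in I$ such that $S=K\setminus\bigcup_IX_I(\zeta_I)$ has measure at least $|K|/2$. If $(y,z)\in S$ and $z\in I$, then $(y,\zeta_I)\in K$ and $|f(y,z)-f(y,\zeta_I)|\le\kappa r^s$.

Partition $\R^m$ into cubes $J$ of side $\kappa r^s$. Since $f$ is Lipschitz on $K$, its oscillation on $S\cap(J\times I)$ is at most $C\kappa r^s$. Thus the set $G^{-1}(S\cap(J\times I))$ has diameter at most $Cr$, and its image under $v$ has diameter at most $C\kappa r^s$. At most $C(\kappa r^s)^{-m}r^{m-n}$ of these sets are nonempty. Hence
$$\Phi_{Cr}(G^{-1}(S))\le C(\kappa r^s)^{q-m}r^{m-n+\mu}=C\kappa^tr^{\mu-\mu_q}\le C\kappa^t,$$
with $C$ independent of $\kappa$ and $r$.

Do this for $\kappa_i=2^{-i}$ and suitable $r_i\to0$, obtaining Borel sets $S_i$. Then $|\limsup_iS_i|\ge|K|/2$, and $\sum_i\kappa_i^t<\infty$. So $F'=G^{-1}(\limsup_iS_i)$ has positive measure and $\Psi(F')=0$.
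\end{proof}

\begin{cor}\label{Cnull}
Let $v$ and $\mu$ be as in Lemma \ref{Lpos}, and let $E$ be admissible. If $\Psi(E)<\infty$ and $\Psi$ vanishes on all compact Lebesgue null subsets of $E$, then $\Psi(E)=0$.
\end{cor}

\begin{proof}
Among the Borel subsets of $E$ with $\Psi=0$ there is one of maximal Lebesgue measure. By Lemma \ref{Lpos}, its complement in $E$ is Lebesgue null. The finite Borel measure $\Psi(E\cap\cdot)$ is inner regular, so it vanishes on that complement too.
\end{proof}

\subsection{Bridge theorem for Nikol'ski\u\i{} classes: proof of Theorem \ref{T1}}

Here $t<p<\infty$, $\mu=\mu_q$ and $\tau=n-(s-1)t>0$. Let $E$ be admissible. For $R\in\D_i$ put $a_R=\av{H_i}{R}$, and let $a_i(x)=a_R$ for $x\in R$. Define
\begin{equation}\label{Tj}
T_j(x)=\sum_{i\ge j}2^{-i(s-1)}a_i(x).
\end{equation}
By Jensen's inequality and Lemma \ref{LH}(a),
\begin{equation}\label{aR}
\sum_{R\in\D_i}|R|\,a_R^p\le\|H_i\|^p_{L_p}\le C .
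\end{equation}
Lemmas \ref{A1} and \ref{A3} of the Appendix give, for $R\in\D_i$, $\delta\ge\diam R$ and $b>0$,
\begin{equation}\label{cube}
\Phi_\delta\bigl(\{x\in E\cap R:\ T_i(x)\le b\,2^{-i(s-1)}\}\bigr)\le C\,b^t|R| .
\end{equation}

\medskip
{\sc Step I: an exceptional set.} Since $t<p$, we can fix $\gamma$ with $(s-1)t/p<\gamma<s-1$. Let
$$X=\{x:\ \limsup_{i\to\infty}2^{-i\gamma}a_i(x)>0\}.$$
Let $c>0$. By \eqref{aR}, the cubes $R\in\D_i$ with $a_R>c2^{i\gamma}$ satisfy
$$\sum\ell(R)^\tau\le Cc^{-p}\,2^{-i(\gamma p-(s-1)t)} .$$
The right side is summable in $i$. Hence $\Hh^\tau(X)=0$, and $\Psi(E\cap X)=0$ by Lemma \ref{LPsi}(b).

\medskip
{\sc Step II: a stopping time.} For $x\notin X$ the maximum
$$b_j(x)=\max_{i\ge j}2^{-(i-j)\gamma}a_i(x)$$
is attained. Since $\gamma<s-1$, we have $T_j(x)\le C2^{-j(s-1)}b_j(x)$.

Fix $\lambda>0$ and $\delta=\sqrt n\,2^{-j}$. Suppose that $b_j(x)>\lambda$ and that the maximum is attained at $i$. Let $R\in\D_i$ contain $x$. Then $b_i(x)=a_R$, so
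$$T_i(x)\le Ca_R\,2^{-i(s-1)}\qquad\text{and}\qquad a_R>2^{(i-j)\gamma}\lambda .$$
Apply \eqref{cube} with $b=Ca_R$ to all such cubes. Using $t<p$ and \eqref{aR}, we get
\begin{align*}
\Phi_\delta(\{x\in E\setminus X:b_j(x)>\lambda\})
&\le C\sum_{i\ge j}\ \sum_{R\in\D_i,\ a_R>2^{(i-j)\gamma}\lambda}|R|\,a_R^t\\
&\le C\sum_{i\ge j}\bigl(2^{(i-j)\gamma}\lambda\bigr)^{t-p}\le C\lambda^{t-p}.
\end{align*}

\medskip
{\sc Step III: conclusion.} Let $F\subset E$, and let $F^j$ be the union of the cubes of $\D_j$ that meet $F$. By \eqref{cube},
$$\Phi_\delta(\{x\in F\setminus X:b_j(x)\le\lambda\})\le C\lambda^t|F^j| .$$
Letting $j\to\infty$, we obtain
$$\Psi(F)\le C\lambda^t|\overline F|+C\lambda^{t-p}\qquad\text{for all }\lambda>0 .$$
Thus $\Psi(E)<\infty$. Letting $\lambda\to\infty$ shows that $\Psi$ vanishes on compact null subsets of $E$. Corollary \ref{Cnull} gives \eqref{goal}.\qed

\subsection{Bridge theorem for $\Le^s_{p,1}$ and $B^s_{p,1}$: proof of Theorem \ref{T2}(ii),(iii)}

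Now $p\le t$ and $\tau=n-(s-1)p>0$. We keep the notation $a_R$, $T_j$, $F^j$. For $F\subset E$ and $\delta=\sqrt n\,2^{-j}$, Lemmas \ref{A2} and \ref{A3} give
\begin{equation}\label{sumQ}
\Phi_\delta(F)\le C\sum_{Q\in\D_j,\ Q\subset F^j}\int_QT_j^p\,d\Hh^\tau_\infty .
\end{equation}

{\sc Case (ii).} Let $v=G_s*g$ with $g\in L_{p,1}$. Since $s-1<n$, Lemma \ref{LH}(b) gives $T_j\le CI_{s-1}(1_QMg)$ on each $Q\in\D_j$. By Theorem \ref{choq}(b), the right side of \eqref{sumQ} is at most
$$C\sum_{Q\subset F^j}\|1_QMg\|^p_{L_{p,1}}\le C\|1_{F^j}Mg\|^p_{L_{p,1}}.$$
By dominated convergence, $\Psi(F)\le C\|1_{\overline F}Mg\|^p_{L_{p,1}}$. Corollary \ref{Cnull} applies.

\medskip
{\sc Case (iii).} For numbers $c_R\ge0$ indexed by the dyadic cubes $R\subset Q$ we have
\begin{equation}\label{sub}
\int_Q\sum_Rc_R1_R\,d\Hh^\tau_\infty\le C\sum_Rc_R\,\ell(R)^\tau .
\end{equation}
Indeed, put $\sigma_R=\sum_{R\subset R'\subset Q}c_{R'}$. The set $\{\sum c_R1_R>\lambda\}$ is covered by the cubes $R$ with $\sigma_R-c_R\le\lambda<\sigma_R$. Integration in $\lambda$ gives \eqref{sub}.

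By Lemma \ref{LH}(a) there is a positive summable sequence $\beta_i\ge\|H_i\|_{L_p}$. Put $B_j=\sum_{i\ge j}\beta_i$. H\"older's inequality gives
$$T_j^p\le B_j^{p-1}\sum_{i\ge j}\beta_i^{1-p}\,2^{-i(s-1)p}a_i^p .$$
For $R\in\D_i$ we have $\ell(R)^\tau2^{-i(s-1)p}=|R|$. So \eqref{sumQ}, \eqref{sub} and the first inequality in \eqref{aR} give $\Phi_\delta(E)\le CB_j^p$. This tends to zero as $j\to\infty$, which proves \eqref{goal}.\qed

\subsection{Bridge theorem for $BV_k$: proof of Theorem \ref{T2}(i)}

Here $t\ge1$ and $\tau=n-k+1\ge q\ge1$, so $2\le k\le n$. Let $E$ be admissible and put $\sigma=|D^kv|$.

\medskip
{\sc Step I: domination by $\sigma$.} Let $Q$ be a dyadic cube, and let $3Q$ be the open concentric cube with triple side. By the Poincar\'e inequality there is a polynomial $P$ of degree less than $k$ with
$$\|\nabla^i(v-P)\|_{L_1(3Q)}\le C\ell(Q)^{k-i}\sigma(3Q),\qquad0\le i<k .$$
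Take a standard cutoff $\chi\in C_c^\infty(3Q)$ equal to $1$ near $Q$, and put $w=\chi\,(v-P)$. Then $|D^kw|(\R^n)\le C\sigma(3Q)$, and $M_Q(\nabla v-\nabla P)\le CM(\nabla w)$ on $Q$. Lemma \ref{A2} with $p=1$ and \eqref{adBV} give $\Phi_\delta(E\cap Q)\le C\sigma(3Q)$ for $\delta\ge\diam Q$.

Sum over the cubes of $\D_j$ that meet a set $F\subset E$, and let $j\to\infty$. This gives $\Psi(F)\le C_0\,\sigma(\overline F)$. In particular $\Psi(E)<\infty$, and by inner regularity
\begin{equation}\label{dom}
\Psi_v(F)\le C_0|D^kv|(F)\qquad\text{for all Borel }F\subset E .
\end{equation}
The constant $C_0$ depends only on $n,d,k,m,q$.

\medskip
{\sc Step II: linear changes of variables.} By \eqref{dom}, $\Psi=\vartheta\sigma$ on $E$ for a Borel function $\vartheta$. Write $D^kv=A\sigma$, where $A(x)$ is a symmetric $k$-linear map with values in $\R^d$.

Let $\Lambda$ be an invertible linear map of $\R^n$ with $\|\Lambda\|\le1$, and put $(\Lambda^*A)(h_1,\dots,h_k)=A(\Lambda h_1,\dots,\Lambda h_k)$. The set $\Lambda^{-1}E$ is admissible for $v\circ\Lambda$. Since $\Lambda$ does not increase diameters, \eqref{dom} applied to $v\circ\Lambda$ gives
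$$\Psi_v(F)\le\Psi_{v\circ\Lambda}(\Lambda^{-1}F)\le C_0|D^k(v\circ\Lambda)|(\Lambda^{-1}F)=\frac{C_0}{|\det\Lambda|}\int_F|\Lambda^*A|\,d\sigma$$
for all Borel $F\subset E$. Use this for a countable dense set of maps $\Lambda$. By continuity in $\Lambda$, for $\sigma$-almost every $x\in E$,
\begin{equation}\label{aff}
\vartheta(x)\le C_0\,\frac{|\Lambda^*A(x)|}{|\det\Lambda|}\qquad\text{for all invertible $\Lambda$ with }\|\Lambda\|\le1 .
\end{equation}

\medskip
{\sc Step III: the singular part.} Apply Theorem \ref{alb} to $\nabla^{k-1}v$. At almost every $x$ with respect to the singular part of $\sigma$, there is a unit vector $\xi$ such that $A(x)(h_1,\dots,h_k)=0$ whenever $h_k\perp\xi$. By symmetry,
$$A(x)(h_1,\dots,h_k)=a\prod_{i=1}^k(\xi\cdot h_i)\qquad\text{for some }a\in\R^d .$$
Let $\Lambda\xi=\e\xi$ with $0<\e<1$, and let $\Lambda$ be the identity on $\xi^\perp$. Then \eqref{aff} reads $\vartheta(x)\le C_0\e^{k-1}|A(x)|$. Since $k\ge2$, we get $\vartheta(x)=0$.

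Hence $\Psi$ vanishes on Lebesgue null Borel subsets of $E$. As $BV_k\subset B^k_{1,\infty}$, Corollary \ref{Cnull} gives \eqref{goal}.\qed

\subsection{Examples: proof of Theorem \ref{T3}}

{\sc Step I: common ingredients.} Let $L$ be a large integer.

\smallskip
(a) {\it Numbers of digits.} Let $b=0$ or $L^b\ge2$. There are integers $1\le k_j\le\lceil L^b\rceil$ with
$$L^{jb}\le k_1\cdots k_j\le2L^{jb}\qquad\text{for all }j .$$
Indeed, choose each $k_j$ as small as the left inequality allows. We call $(k_j)$ a {\it $b$-sequence}.

\smallskip
(b) {\it Cantor sets.} Let $\rho\le1/2$, and let $r_j\in(0,1]$ satisfy $0<\inf_jr_{j+1}/r_j$ and $r_{j+1}\le\rho r_j$. Let $\mathcal B_j$ be finite subsets of the closed ball of radius $1/(2\rho)$ about $0$ in a Euclidean space, with mutual distances at least $8$ inside each $\mathcal B_j$. Put
$$K=\Bigl\{\sum_{j\ge1}r_jb_j:\ b_j\in\mathcal B_j\Bigr\}.$$
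For a word $\omega=(b_1,\dots,b_j)$ let $x_\omega=\sum_{i\le j}r_ib_i$. The points of $K$ that start with $\omega$ lie within $r_j$ of $x_\omega$. The points $x_\omega$ for different words of length $j$ are at least $6r_j$ apart.

Fix $\phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,3/2)$, and put $\phi_\omega(x)=\phi((x-x_\omega)/r_j)$. For each $j$ these functions have disjoint supports. Near a point of $K$, one of them equals $1$ and the others vanish.

Suppose that each $b\in\mathcal B_j$ has a label $c(b)\in\{0,\dots,L-1\}^l$, that $k_j'$ labels occur, and that each occurs $k_j''$ times. Define
$$\varphi:K\to\R^l,\qquad\varphi\Bigl(\sum r_jb_j\Bigr)=\sum L^{-j}c(b_j),\qquad Y=\varphi(K).$$
We use two consequences of the mass distribution principle.
\begin{itemize}
\item If $k_1'\cdots k_j'\ge L^{j\alpha}$ for all $j$, then $Y$ carries a probability measure $\nu$ with $\nu(B(y,r))\le Cr^\alpha$. Choose the labels independently and uniformly, and note that a ball of radius $L^{-j}$ meets boundedly many $L$-adic cubes of side $L^{-j}$.
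\item If $k_1''\cdots k_j''\ge r_j^{-\mu}$ for all $j$, then $\Hh^\mu(\varphi^{-1}(y))>0$ for all $y\in Y$. Fix the labels and choose the digits independently and uniformly. A set of diameter less than $r_j$ meets only one piece of generation $j$, so it has mass at most $r_j^\mu$.
\end{itemize}

(c) {\it Lacunary sums.} Let $0<s'<N+1$. Suppose that $\|\nabla^if_j\|_{L_p}\le\beta_jr_j^{s'-i}$ for $i=0$ and $i=N+1$, with $(\beta_j)\in\ell_\theta$, $\theta\ge1$. Then $\sum f_j\in B^{s'}_{p,\theta}$. This follows by Schur's test from
$$2^{is'}\|\psi_i*f_j\|_{L_p}\le C\beta_j\min\{(2^ir_j)^{s'},(2^ir_j)^{s'-N-1}\}.$$

In the next two steps, constants may depend on $L$.

\medskip
{\sc Step II: proof of (i).} There is $h>1$ with
\begin{equation}\label{hh}
ht+\mu<n-m,\qquad s_h:=h+\frac{n-m-ht-\mu}p>s .
\end{equation}
If $t\le p$, take $h$ slightly larger than $s$. If $t>p$, take $h$ slightly larger than $1$.

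Work in $\R^{n-m}$ with $l=d-m$, $\rho=L^{-1/h}$ and $r_j=\rho^j$. Let $(k_j')$ be a $t$-sequence and $(k_j'')$ a $(\mu/h)$-sequence. There are enough labels because $t\le l$. The sets $\mathcal B_j$ exist for large $L$, because $k_j'k_j''\le4\rho^{-ht-\mu}$ and $ht+\mu<n-m$. Put
$$f_j=L^{-j}\sum_{\omega=(b_1,\dots,b_j)}c(b_j)\,\phi_\omega,\qquad f=\sum_jf_j .$$
Since $|\nabla f_j|\le Cr_j^{h-1}$, we have $f\in C^1$. On $K$ we have $f=\varphi$ and $\nabla f=0$. There are at most $4r_j^{-ht-\mu}$ words of length $j$, so $\|\nabla^if_j\|_{L_p}\le Cr_j^{s_h-i}$.

Let $v(y,z)=\chi(y,z)\,(y,f(z))$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near $[0,1]^m\times K$. By (c), applied to the functions $\chi f_j$, we have $v\in B^{s'}_{p,1}$ for $s'>s$ close to $s$. Moreover, $[0,1]^m\times K\subset Z_{v,m}$. The set $[0,1]^m\times Y$ has positive $\Hh^q$-measure, as one sees from the product of Lebesgue measure and $\nu$. By (b), the critical part of the preimage of each of its points has positive $\Hh^\mu$-measure.

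\medskip
{\sc Step III: proof of (ii).} Now $\mu=\mu_{q,p}$ and $\tau=n-(s-1)p$. Work in $\R^n=\R^l\times\R^{n-l}$ with $l=\lceil q\rceil\le d$. Let $\rho=2/L$ and $r_j=L^{-j}j^a$, where $a\in(0,1)$ is so small that $\theta(1+a-a\tau/p)>1$. Let $(k_j')$ be a $q$-sequence and $(k_j'')$ a $\mu$-sequence. Then $k_1''\cdots k_j''\ge r_j^{-\mu}$.

Put $\delta=1/(8\sqrt l)$ and fix an integer $M_0\ge8/\delta$. Since $\mu<n-l$, for large $L$ the ball of radius $L/8$ in $\R^{n-l}$ contains $M_0^l\lceil L^\mu\rceil$ points at mutual distances at least $8$. Assign disjoint groups of $k_j''$ of these points to the residue classes of $\mathbb Z^l$ modulo $M_0$. Choose $k_j'$ labels $c$. Let $\mathcal B_j$ consist of the points $b=(\delta c,e)$, where $e$ runs through the group assigned to the class of $c$, and put $c(b)=c$. These sets satisfy the conditions in (b). The linear map $\Pi(x)=\delta^{-1}(x_1,\dots,x_l)$ into $\R^l\subset\R^d$ satisfies $\Pi(b)=c(b)$.

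With $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $K$, define
$$f_j(x)=\bigl(j^{-a}-(j+1)^{-a}\bigr)\sum_{\omega=(b_1,\dots,b_j)}\phi_\omega(x)\,\Pi(x-x_\omega),\qquad v=\chi\Pi-\sum_{j\ge1}f_j .$$
Since $|\nabla f_j|\le Cj^{-1-a}$, we have $v\in C^1$. At a point $x=\sum r_ib_i$ of $K$ the sums telescope:
$$\nabla v(x)=0,\qquad v(x)=\sum_ii^{-a}r_i\,c(b_i)=\varphi(x).$$
By (b), $v$ does not have the $(q,\mu)$-property. Finally, there are at most $4L^{j\tau}=4j^{a\tau}r_j^{-\tau}$ words of length $j$. Hence
$$\|\nabla^if_j\|_{L_p}\le Cj^{-1-a}r_j^{1-i}\bigl(j^{a\tau}r_j^{n-\tau}\bigr)^{1/p}=Cj^{-1-a+a\tau/p}\,r_j^{s-i}.$$
By (c) and the choice of $a$, $v\in B^s_{p,\theta}$.\qed

\begin{rem}\label{Rbad}
Let $sp<n$. Then \eqref{hh} holds with $m=0$, $t=d$, $\mu=0$ and a small $h\in(0,1)$. The construction of Step II now gives a continuous $v\in B^{s'}_{p,1}$, $s'>s$, with $v(K)=[0,1]^d$ and $\Hh^d(K)=0$. By (F1), $v(K\cap D_v)$ is null. So the image of $\R^n\setminus D_v$ has positive measure.
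\end{rem}

\section{Appendix: estimates on dyadic cubes}

In this section $v\in W^1_{1,\rm loc}(\R^n,\R^d)$, the set $E$ is admissible, $Q$ is a dyadic cube and $\delta\ge\diam Q$. We let $P$ be a polynomial of degree at most $N$ and put $\Theta=M_Q(\nabla v-\nabla P)$. In the first two lemmas the constants depend only on $n,d,m,N,q,\mu$ and $p$. These lemmas are truncated versions of the cube estimates of \cite{BKK2,FKR1}.

\subsection{Estimates for a given polynomial}

\begin{lem}\label{A1}
For every $\e\in(0,\infty]$ the set $S=\{x\in E\cap Q:\Theta(x)\le\e\}$ satisfies
$$\Phi_\delta(S)\le C\,\ell(Q)^\tau\min\{1,\e\}^t .$$
\end{lem}

\begin{proof}
Since $v|_E$ is $1$-Lipschitz, $\Phi_\delta(E\cap Q)\le C\ell(Q)^\tau$. So assume $\e<1$.

Put $w=v-P$ and let $x\in S$. Let $Q=R_0\supset R_1\supset\cdots$ be the successive dyadic cubes containing $x$. By the Poincar\'e inequality,
$$\av{|w-\av{w}{R_i}|}{R_i}\le C\e\,\ell(R_i).$$
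Hence the means $\av{w}{R_i}$ converge to a vector $c$, and $\av{|w-c|}{R_i}\le C\e\,\ell(R_i)$ for all $i$.

The map $w$ is approximately differentiable at $x$. By Chebyshev's inequality, for large $i$ the affine map $z\mapsto w(x)-c+\nabla w(x)(z-x)$ is bounded by $C\e\,\ell(R_i)$ on half of $R_i$. By \eqref{remez} it obeys such a bound on all of $R_i$. Therefore $w(x)=c$, and
$$\|\nabla w(x)\|\le C\e,\qquad|w(x)-\av{w}{Q}|\le C\e\,\ell(Q).$$

On $S$ we have $\|\nabla v\|\le1$ and $\rank\nabla v\le m$. So $\lambda_1(\nabla P)\le1+C\e$ and $\lambda_{m+1}(\nabla P)\le C\e$ there. By Theorem \ref{yom}, $P(S)$ is covered by $C\e^{-m}$ balls of radius $C\e\,\ell(Q)$. By the bound on $w$, the same is true of $v(S)$. Splitting $S$ according to these balls, we obtain
$$\Phi_\delta(S)\le C\e^{-m}\,\ell(Q)^\mu\,(\e\,\ell(Q))^q=C\ell(Q)^\tau\e^t .\qedhere$$
\end{proof}

\begin{lem}\label{A2}
If $1\le p\le t$, then
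$$\Phi_\delta(E\cap Q)\le C\int_Q\Theta^p\,d\Hh^\tau_\infty .$$
\end{lem}

\begin{proof}
By Lemma \ref{A1} with $\e\to0$, the set $E\cap\{\Theta=0\}$ contributes nothing. Put $U_0=\{\Theta>1\}$ and $U_i=\{2^{-i}<\Theta\le2^{1-i}\}$ for $i\ge1$.

Each $U_i$ can be covered by dyadic cubes $R\subset Q$ for which $\sum\ell(R)^\tau$ exceeds $C\Hh^\tau_\infty(U_i)$ by as little as we wish. On such a cube, $M_R(\nabla v-\nabla P)\le\Theta$. Apply Lemma \ref{A1} to each $R$, with $\e=\infty$ if $i=0$ and $\e=2^{1-i}$ otherwise. This gives $\Phi_\delta(E\cap U_i)\le C2^{-it}\Hh^\tau_\infty(U_i)$. Since $t\ge p$,
$$\Phi_\delta(E\cap Q)\le C\sum_{i\ge0}2^{-ip}\,\Hh^\tau_\infty(\{\Theta>2^{-i}\})\le C\int_Q\Theta^p\,d\Hh^\tau_\infty .\qedhere$$
\end{proof}

\subsection{The choice of the polynomial for Besov classes}

\begin{lem}\label{A3}
Let $v\in B^s_{p,\infty}$ and $Q\in\D_j$, $j\ge0$. Let $P_Q$ be given by Lemma \ref{LH}(c) and $T_j$ by \eqref{Tj}. Then $M_Q(\nabla v-\nabla P_Q)\le CT_j$ on $Q$.
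\end{lem}

\begin{proof}
Fix $x\in Q$. For $i\ge j$ let $R_i\in\D_i$ contain $x$, and put $e_i=2^{-i(s-1)}a_i(x)$. By Lemma \ref{LH}(c), $\av{|\nabla v-\nabla P_{R_i}|}{R_i}\le Ce_i$. By \eqref{remez},
$$\sup_{R_{i+1}}|\nabla P_{R_{i+1}}-\nabla P_{R_i}|\le C(e_i+e_{i+1}).$$
Telescoping gives $\av{|\nabla v-\nabla P_Q|}{R_i}\le C(e_j+\dots+e_i)\le CT_j(x)$ for every $i\ge j$.
\end{proof}

\end{document}
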